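\documentclass[aps,11pt,eqsecnum,preprint,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Local Entropy of Continually Squeezed Quantum Fields and\\ Nonequilibrium Dynamics of Parametric and Tachyonic Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A time-dependent background squeezes a quantum field. An entropy is usually assigned to this process by tracing out one member of each particle pair, an operation which is nonlocal and needs a notion of particle. When the squeezing is sustained, as in preheating, this entropy grows linearly in time, as does the entanglement entropy of any fixed generic set of oscillators. In this paper we trace out the exterior of a large spatial region instead. For a lattice scalar field in any dimension with an arbitrary periodic or tachyonic mass, we derive the leading von Neumann entropy of a slab of width $\ell$ when $\ell$ and $t$ are both large, at every ratio $t/\ell$. It is the maximum of an explicit energy functional, and it is the same for all initial states with bounded covariance, Gaussian or not. Until a crossing time the growth is exactly \emph{quadratic}. Its coefficient is the integral of the Floquet exponent against a velocity, which we construct for unstable modes. For tachyonic preheating in three dimensions the entropy per unit area of each face is $m_0^4t^2/32\pi$. The known linear law is the late-time limit on the lattice. It does not survive removal of the cutoff, where each transverse mode gains entropy $\mu_*^2t^2/\ln(t/\ell)$, with $\mu_*$ its largest Floquet exponent.
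\end{abstract}

\maketitle

\section{Introduction}

The entropy produced by cosmological particle creation has been studied since the 1980s \cite{HuPav,BMP}. A free field evolves unitarily, so the answer depends on two things: {\bf I) the dynamics} which squeezes the field, and {\bf II) the coarse-graining} which says what information is unavailable. Hsiang and Hu \cite{HH} treated both within nonequilibrium quantum field theory. They showed that the entropy of the closed system stays zero, and that losing the $-\bm k$ member of each pair leaves
\begin{equation}\label{E:pair}
\mathcal S_{\bm k}=(N_{\bm k}+1)\ln(N_{\bm k}+1)-N_{\bm k}\ln N_{\bm k}\,,
\end{equation}
where $N_{\bm k}$ is the number of particles created from the vacuum. Here we find what replaces \eqref{E:pair} when the lost information is everything outside a region of space and the squeezing is still going on.

\subsection{The Cosmological Aspect: Sustained Squeezing}

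Spectator fields and the Mukhanov-Sasaki variable both obey a wave equation with a time-dependent mass, $m^2=-z''/z$ in the second case. The squeezing is strongest at the end of inflation. An oscillating inflaton makes $m^2$ nearly periodic and drives parametric resonance, in matter fields \cite{KLS} and in metric perturbations \cite{FB}. In conformally invariant models the periodicity in conformal time is exact for a radiation-like background \cite{GKLS}. Symmetry breaking gives a negative $m^2$ and a tachyonic instability \cite{Felder}.

In each case there are bands of modes with $N_{\bm k}\sim e^{2\mu_{\bm k}t}$. Then \eqref{E:pair} gives $\mathcal S_{\bm k}\simeq2\mu_{\bm k}t$, and summing over the pairs in a volume $V$ gives
\begin{equation}\label{E:KS}
\mathcal S_{\rm pair}\simeq V h_{\rm KS}\,t\,,\qquad h_{\rm KS}=\int\!\frac{d^dk}{(2\pi)^d}\,\mu_{\bm k}\,,
\end{equation}
where $h_{\rm KS}$ is the Kolmogorov-Sinai rate per unit volume. Mode-by-mode entropies of this linear form remain in use for reheating \cite{GB}.

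\subsection{Related Issues: Entanglement Growth and Instability}

1) {\it Stable fields.} After a quench the entropy of a large region is described by pairs of quasiparticles moving at their group velocities \cite{CC,Cotler}. It grows linearly and then saturates. A volume term of this kind has been found numerically after inflation \cite{KhSh,BKPT}. An unstable mode has no real frequency, and hence no group velocity in the usual sense.

2) {\it Unstable systems.} Bianchi, Hackl and Yokomizo \cite{BHY} proved that a fixed generic subsystem of $n$ oscillators gains entropy linearly as $t\to\infty$, at a rate equal to the sum of the $2n$ largest Lyapunov exponents. De Palma and Hackl \cite{DH} extended this from Gaussian to general initial states. Montes, Rodr\'iguez-Laguna and Sierra \cite{MRS} found the corresponding law for a block of sites after a tachyonic quench. See also \cite{KPT} for strongly squeezed lattice states.

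\section{Entropy of Squeezed Quantum Fields}

\subsection{Entropy Measures}

\subsubsection{Coarse-graining by loss of a partner}

Equation \eqref{E:pair} is the entanglement entropy between the modes $\pm\bm k$ \cite{LCH,HH}. Splitting them requires a choice of creation operators, and the result depends on that choice \cite{ABR}. It also requires access to the field everywhere in space.

\subsubsection{Coarse-graining by a spatial partition}

The entropy of a region involves no choice of particles. The difficulty is that the partition mixes all the modes. The linear laws of \cite{BHY,DH,MRS} take $t\to\infty$ with the number of oscillators fixed. They do not apply at times comparable to the size of the region, and their rate is proportional to the number of lattice sites in it.

\subsection{Relation of the Present Approach to Earlier Work}

We keep the {\bf framework} of \cite{HH}, in which observables are built from the covariance matrix and the two fundamental solutions of the mode equation. We let the size of the region and the time grow together. The entropy then becomes a block Toeplitz determinant whose symbol is exponentially large. To our knowledge neither this limit nor the quadratic law has been obtained before.

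The {\bf mathematical ideas} have several sources. Matrix weights have been converted into scalar weights on a spectral curve in \cite{Charlier,BGK,Alves}, for algebraic curves. Our curve generically has infinite genus. The use of extremal (Fekete) points, and the recovery of a determinant by differentiating in the external field, come from weighted potential theory \cite{ST,BB}. The Martin function of a Schr\"odinger spectrum is used in \cite{MO,EL}.

\subsection{Findings and Organization}

We show that: 1) the entropy of a slab is given at all ratios $t/\ell$ by one variational formula, whose driving term is the pair entropy $2\mu t$ of \eqref{E:pair} (Theorem~\ref{T:main}); 2) it is quadratic in $t$ up to a sharp crossing time, with an explicit coefficient which has a finite continuum limit (Theorem~\ref{T:quad}); 3) at late times it obeys the linear law on the lattice, but grows as $t^2/\ln t$ when the cutoff is removed (Theorem~\ref{T:late}).

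Section~\ref{S:floq} collects the background. Section~\ref{S:det} reduces the entropy to a determinant, and Sec.~\ref{S:slab} evaluates the determinant. Section~\ref{S:evol} derives the growth laws.

\section{Floquet theory of the driven field in brief}\label{S:floq}

\subsection{Mode functions}

Take a periodic cubic lattice with $N^d$ sites and spacing $a$, and
\begin{equation}
\hat H(t)=\frac{a^d}{2}\sum_{\bm x}\Bigl[\hat\pi^2+(\nabla\hat\phi)^2+m^2(t)\,\hat\phi^2\Bigr]\,,
\end{equation}
with nearest-neighbor differences. The function $m^2(t)$ is real, bounded, piecewise continuous and $T$-periodic for $t\geq0$. It may have either sign and may be constant. Each mode obeys
\begin{equation}\label{E:hill}
\ddot u+\bigl[\lambda+m^2(t)\bigr]u=0\,,\qquad\lambda=\sum_{i=1}^d\frac4{a^2}\sin^2\frac{k_ia}2\,.
\end{equation}
The fundamental solutions $d^{(1)}$, $d^{(2)}$ form the matrix
\begin{equation}
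U(t,\lambda)=\begin{pmatrix}d^{(1)}&d^{(2)}\\ \dot d^{(1)}&\dot d^{(2)}\end{pmatrix},\qquad U(0,\lambda)=\bm 1\,.
\end{equation}
It is entire in $\lambda$, has unit determinant, and satisfies $\|U^{\pm1}\|\leq e^{Ct}$ on compact sets of $\lambda$.

Let $\Delta=\frac12\operatorname{tr}U(T,\lambda)$. The stability set is $\Sigma=\{\lambda:\Delta\in[-1,1]\}$. The Floquet exponent $\mu(\lambda)\geq0$ is defined by letting $e^{\mu T}$ be the spectral radius of $U(T,\lambda)$. We use these standard facts \cite{MW,MO}.
\begin{itemize}
\item[(F1)] $\Sigma$ is a locally finite union of nondegenerate closed real intervals and is bounded below. Its lowest point is a simple zero of $\Delta^2-1$.
\item[(F2)] $\mu$ is continuous on $\mathbb C$, zero on $\Sigma$, and positive and harmonic elsewhere. It satisfies $\mu=|\im\sqrt\lambda|+O(1)$. As $\lambda\to-\infty$, $\mu=\sqrt{-\lambda}-\overline{m^2}/(2\sqrt{-\lambda})+o(|\lambda|^{-1/2})$, where the bar is the time average.
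\item[(F3)] As $\lambda\to+\infty$, $\mu=O(\lambda^{-1/2})$. The $j$th gap of $\Sigma$ lies within a distance $\sup|m^2|$ of $(j\pi/T)^2$.
\end{itemize}

\subsection{Potentials and energies}

Let $G(\lambda,\lambda')$ be the Green function of $\mathbb C\setminus\Sigma$, with singularity $-\ln|\lambda-\lambda'|$, extended by zero to $\Sigma$. For signed measures put
\begin{equation}
G\sigma=\int G(\cdot,\lambda')\,d\sigma(\lambda')\,,\qquad\mathcal G[\sigma]=\int G\sigma\,d\sigma\,,\qquad\mathcal E[\alpha]=\iint\ln\frac1{|\lambda-\lambda'|}\,d\alpha\,d\alpha\,.
\end{equation}
The form $\mathcal G$ is positive definite, and so is $\mathcal E$ on measures of total mass zero \cite{ST}. The Riesz measure of a subharmonic function $u$ is $\nabla^2u/2\pi$. We need the following results \cite{Horm,Rans}, of which the first three carry over to connected Riemann surfaces through charts.
\begin{itemize}
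\item[(P1)] Let subharmonic functions $u_L$ be locally uniformly bounded above, with $u_L(p_L)$ bounded below for some $p_L\to p$. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic $u$. Along it $\limsup u_L(p_L)\leq u(p)$, and $u=\limsup u_L$ outside a polar set.
\item[(P2)] If a subharmonic function is bounded above by a continuous function on an arc minus a polar set, the bound holds on the whole arc.
\item[(P3)] A subharmonic function which is finite and continuous on the support of its Riesz measure is continuous everywhere.
\item[(P4)] Let $E\subset\mathbb C$ be closed and contain a segment. A function which is subharmonic and bounded above off $E$, with nonpositive upper limits on $E$, is nonpositive.
\end{itemize}

\section{von Neumann entropy and the covariance matrix}\label{S:det}

Collect the canonical variables, in lattice units, into a vector $\hat{\bm\xi}$ with $[\hat\xi_i,\hat\xi_j]=i\Omega_{ij}$. The evolution is $\hat{\bm\xi}(t)=\bm S\hat{\bm\xi}(0)$ with $\bm S$ symplectic. Set $\bm W=\bm S\bm S^T$, so that $\bm\Omega\bm W\bm\Omega^T=\bm W^{-1}$.

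Our only assumption on the initial state $\hat\varrho$ is that its covariance matrix is bounded,
\begin{equation}\label{E:kappa}
\bm\Gamma(0)\leq\kappa\,\bm1\,,\qquad\Gamma_{ij}=\tfrac12\langle\{\hat\xi_i,\hat\xi_j\}\rangle-\langle\hat\xi_i\rangle\langle\hat\xi_j\rangle\,,
\end{equation}
with $\kappa$ independent of $N$. This includes the vacuum and thermal states of a massive field. The state need not be pure, Gaussian or homogeneous.

\begin{lemma}\label{L:det}
Let $A$ consist of $n$ of the oscillators, and let $\bm W_A$ be the corresponding block of $\bm W$. The von Neumann entropy of $A$ at time $t$ satisfies
\begin{equation}
-n\ln(2e\kappa)\leq\mathcal S_A-\tfrac12\ln\det\bm W_A\leq n\ln(e\kappa)\,.
\end{equation}
\end{lemma}

For Gaussian states, bounds of this type are familiar \cite{BHY,DH}. We include a general proof, assembled from standard inequalities, because we need an error which does not depend on the size of the exterior.

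\begin{proof}
We have $\bm\Gamma(t)\leq\kappa\bm W$. Gaussian states maximize the entropy at given covariance, and their entropy is at most $\frac12\ln\det(e\bm\Gamma_A)$. This gives the upper bound.

For the lower bound put $X=\hat\varrho_A^{1/2}$ and $\tilde X(\bm y)=\Tr(Xe^{i\bm y\cdot\hat{\bm\xi}_A})$. By the Plancherel identity, $P=|\tilde X|^2/(2\pi)^n$ is a probability density on $\mathbb R^{2n}$. We first bound its matrix $\bm Q$ of second moments.

Displace the whole system by a phase-space vector $\bm Z$ whose $A$ component is $\bm z$, and mark the displaced operators by a prime. The generator has variance at most $\kappa\bm Z^T\bm W^{-1}\bm Z$. The minimum over the exterior components of $\bm Z$ is $\kappa\bm z^T\bm W_A^{-1}\bm z$. Fidelity cannot decrease under a partial trace, and the global fidelity is at least the modulus of the expectation value of the displacement operator. Hence
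\begin{equation}
\|XX'\|_1\geq1-\tfrac12\kappa\,\bm z^T\bm W_A^{-1}\bm z\,.
\end{equation}
H\"older's inequality gives $\|XX'\|_1^2\leq\Tr XX'=\int P\cos(\bm y\cdot\bm z)\,d\bm y$. Therefore $\int P\,[1-\cos(\bm y\cdot\bm z)]\,d\bm y\leq\kappa\bm z^T\bm W_A^{-1}\bm z$. Scaling $\bm z$ to zero and using Fatou's lemma, we get $\bm Q\leq2\kappa\bm W_A^{-1}$.

Next we follow Hirschman's argument \cite{Hirsch}. The Hausdorff-Young inequality for the Weyl transform \cite{Werner} reads $\|\tilde X\|_{p'}\leq\|X\|_p$ for $1<p<2$ and $1/p+1/p'=1$, with measure $d\bm y/(2\pi)^n$ on the left. Jensen's inequality turns it into
\begin{equation}
\frac2{2-p}\ln\Tr\hat\varrho_A^{\,p/2}\geq\int P\ln|\tilde X|^2\,d\bm y\geq-\tfrac12\ln\det(e\bm Q)\,.
\end{equation}
The last step is the classical Gaussian bound on the Shannon entropy of $P$. Since $\hat\varrho_A$ has finite second moments, the left side is finite for $p$ near 2 and tends to $\mathcal S_A$ as $p\uparrow2$. Inserting the bound on $\bm Q$ finishes the proof.
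\end{proof}

\section{Entropy of a slab}\label{S:slab}

\subsection{The variational formula}

Let $A$ be a slab of width $\ell$, normal to the first axis, with cross section $\mathcal A=(Na)^{d-1}$. For simplicity take $\ell/a$ even. Write $k=|k_1|$, and let $q$ be the contribution of the transverse momentum $\bm k_\perp$ to $\lambda$ in \eqref{E:hill}. At fixed $\bm k_\perp$, $\lambda$ ranges over
\begin{equation}
I=[q,\,q+4/a^2]\,.
\end{equation}
The density of modes of the slab, $d\rho_0=\ell\,dk/\pi$, is a measure on $I$ of mass $\ell/a$. Define
\begin{equation}\label{E:F}
F_q(t,\ell)=\max_{\rho,\,\sigma}\Bigl\{\int2\mu t\,d\sigma-\tfrac12\,\mathcal G[\sigma]-\tfrac12\,\mathcal E[\rho-\rho_0]\Bigr\}\,.
\end{equation}
Here $\rho$ is a positive measure on $I$ with mass $\ell/a$ and finite energy, and $\sigma$ is a signed measure on $I\setminus\Sigma$ with $|\sigma|\leq\rho$. Note that $F_q(t,\ell)=\ell^2F_q(t/\ell,1)$.

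\begin{theorem}\label{T:main}
The maximum in \eqref{E:F} is attained by a unique pair. Fix $a$ and $\kappa$. As $\ell\to\infty$, uniformly for $t/\ell$ in bounded sets,
\begin{equation}\label{E:main}
\limsup_{N\to\infty}\,\sup_{\hat\varrho}\,\biggl|\frac{\mathcal S_A(t)}{\mathcal A}-\int\!\frac{d^{d-1}k_\perp}{(2\pi)^{d-1}}\,F_q(t,\ell)\biggr|=o(\ell^2)\,.
\end{equation}
The supremum is over all initial states obeying \eqref{E:kappa}, and the integral is over the transverse Brillouin zone.
\end{theorem}

For $d=1$ there is no integral, and $q=0$. The rest of this section proves the theorem. We set $a=1$ and $\ell=2L$. Constants $C$ do not depend on $L$.

\subsection{Reduction to polynomials}

By Lemma~\ref{L:det} we may replace $\mathcal S_A$ by $\frac12\ln\det\bm W_A$, at a cost $O(\ell)$ per unit area. The matrix $\bm W_A$ is block diagonal in $\bm k_\perp$. As $N\to\infty$, each block tends to the matrix of the quadratic form
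\begin{equation}
\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\Bigl|\sum_xf_x\,e^{ikx}\,U(t,\lambda)\Bigr|^2,\qquad x=\pm\tfrac12,\dots,\pm(L-\tfrac12)\,,
\end{equation}
where the $f_x$ are row vectors in $\mathbb C^2$. The log-determinant of a block is continuous in $q$ and bounded by $CLt$. By dominated convergence it suffices to treat one value of $q$, along sequences with $t/L\to\tau$.

Even and odd sequences $f_x$ are orthogonal for this form. Their Fourier transforms are $\cos(k/2)f(\lambda)$ and $\sin(k/2)f(\lambda)$ respectively. Here $f$ runs over the $2L$-dimensional space $\mathcal P_L$ of row vectors of polynomials of degree less than $L$. Put
\begin{equation}
\|f\|_t^2=\int_I|f(\lambda)U(t,\lambda)|^2\,dw\,,\qquad dw=\cos^2\frac k2\,\frac{dk}\pi\quad\text{or}\quad\sin^2\frac k2\,\frac{dk}\pi\,.
\end{equation}
Let $D_L(t)$ be half the logarithm of the ratio of the Gram determinants of $\|\cdot\|_t$ and $\|\cdot\|_0$ on $\mathcal P_L$. Half the log-determinant of the block is the sum of $D_L(t)$ over the two choices of $w$.

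Rescaling the measures in \eqref{E:F} by $L$ gives $F_q(t,2L)=2L^2\mathcal F(t/L)$, where
\begin{equation}\label{E:Fs}
\mathcal F(\tau)=\max\Psi_\tau\,,\qquad\Psi_\tau[\rho,\sigma]=\tau\!\int\!\mu\,d\sigma-\tfrac14\mathcal G[\sigma]-\tfrac14\mathcal E[\rho-2dk/\pi]\,,
\end{equation}
and $\rho$ now has mass 2. It remains to show, for either $w$, that
\begin{equation}\label{E:goal}
D_L(t)/L^2\longrightarrow\mathcal F(\tau)\,.
\end{equation}

\subsection{Extremal points on the Floquet surface}

Let $\mathcal R$ be the Riemann surface of the Floquet multiplier $\zeta=\Delta\pm\sqrt{\Delta^2-1}$. It covers $\mathbb C$ twice, and it is connected by (F1). For $p\in\mathcal R$ let $\lambda$ be its projection, $p^*$ the other point over $\lambda$, and $\bar p$ its complex conjugate. The function
\begin{equation}
\chi(p)=T^{-1}\ln|\zeta(p)|
\end{equation}
is harmonic. Over $\lambda\notin\Sigma$ there are two points $p_\pm$, with $\chi=\pm\mu$. Over $\Sigma$ we have $\chi=0$ and $p^*=\bar p$. Let $K\subset\mathcal R$ be the preimage of $I$, a finite union of arcs.

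The vector $e(p)=\bigl(d^{(2)}(T,\lambda),\,\zeta-d^{(1)}(T,\lambda)\bigr)^T$ satisfies $U(T,\lambda)e=\zeta e$. Write $t=jT+s$ with $0\leq s<T$, and put $\tau_L=jT/L$. Define
\begin{equation}
\Phi_f(p)=f(\lambda)\,U(s,\lambda)\,e(p)\,,\qquad[f]_{\tau}=\max_K|\Phi_f|\,e^{L\tau\chi}\,.
\end{equation}
The function $\Phi_f$ is holomorphic on $\mathcal R$. Since $U(t)=U(s)U(T)^j$, we have $[f]_{\tau_L}=\max_K|fU(t)e|$.

\begin{lemma}\label{L:norm}
If $t/L$ is bounded and $L\geq2$, then on $\mathcal P_L$ the quantities $\|f\|_t$, $\max_I|fU(t)|$ and $[f]_{\tau_L}$ agree within factors $L^{C}$.
\end{lemma}

\begin{proof}
Let $g=fU(t,\cdot)$, normalized by $\max_I|g|=1$. Clearly $\|f\|_t\leq1$ and $[f]_{\tau_L}\leq C$.

Conversely, $|f|\leq e^{CL}$ on $I$. By Bernstein's lemma on the growth of polynomials, $|g|\leq e^{CL}$ on a fixed ellipse with foci at the ends of $I$. Truncating the Chebyshev series of $g$ therefore approximates it within $1/10$ on $I$ by a polynomial of degree $O(L)$. Markov's inequality then gives a subinterval of length at least $1/(CL^2)$ on which $|g|\geq1/2$. This subinterval has $w$-measure at least $1/(CL^3)$, so $\|f\|_t\geq L^{-C}$.

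Moreover $\det[e(p),e(p^*)]^2=4\,d^{(2)}(T,\lambda)^2(\Delta^2-1)$ is a nonzero entire function, with finitely many zeros on $I$. The subinterval thus contains a point where its modulus is at least $L^{-C}$. At that point $|ge(p)|$ or $|ge(p^*)|$ is at least $L^{-C}$, with a larger $C$.
\end{proof}

Fix a basis $f_1,\dots,f_{2L}$ of $\mathcal P_L$ and define
\begin{equation}
V_L(\tau)=\max_{p_1,\dots,p_{2L}\in K}\bigl|\det[\Phi_{f_i}(p_l)]\bigr|\,\exp\Bigl(L\tau\sum_l\chi(p_l)\Bigr)\,.
\end{equation}
Suppose first that the basis is orthonormal for $\|\cdot\|_t$. Hadamard's inequality and Lemma~\ref{L:norm} give $V_L(\tau_L)\leq L^{2CL}$. For the reverse bound choose the points one at a time. At each step there is a unit vector $f$ with $\Phi_f$ vanishing at the earlier points, and a new point where $|\Phi_f|e^{L\tau_L\chi}\geq L^{-C}$. Gram-Schmidt orthogonalization of the columns gives $V_L(\tau_L)\geq L^{-2CL}$.

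For a general basis, $\ln V_L(\tau_L)$ is therefore half the logarithm of the Gram determinant, up to $O(L\ln L)$. The same holds at time $s$, where $j=0$ and $\|\cdot\|_s$ is uniformly equivalent to $\|\cdot\|_0$. Hence
\begin{equation}\label{E:DV}
D_L(t)=\ln V_L(\tau_L)-\ln V_L(0)+O(L\ln L)\,.
\end{equation}

\subsection{Limiting distribution of the extremal points}

We first note that {\it a subharmonic function on $\mathcal R$ which is bounded above is constant}. Its maximum over the two sheets is subharmonic and bounded above on $\mathbb C$, the branch points being removable. That maximum is thus constant. The function then attains its supremum, and $\mathcal R$ is connected. This observation is what allows the genus to be infinite.

For $\tau\geq0$ let $\mathcal U_\tau$ be the class of subharmonic functions $u$ on $\mathcal R$ such that $u-\ln^+|\lambda|$ is bounded above and $u+\tau\chi\leq0$ on $K$.

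\begin{lemma}\label{L:eq}
The class $\mathcal U_\tau$ has a largest member $u_\tau$. It is continuous, and $u_\tau-\ln^+|\lambda|$ is bounded. Its Riesz measure $\nu_\tau$ has mass 2 and is supported in $K$, and $u_\tau+\tau\chi=0$ on $\supp\nu_\tau$. For any maximizing points in $V_L(\tau)$, and any dependence of $s$ on $L$, the measures $\nu_L=L^{-1}\sum_l\delta_{p_l}$ converge weakly to $\nu_\tau$.
\end{lemma}

\begin{proof}
Let $\nu$ be a subsequential limit of $\nu_L$. It has mass 2. Take $p\in\supp\nu$ and maximizing points $p_{(L)}\to p$. Let $f_{(L)}\in\mathcal P_L$ be such that $\Phi_{f_{(L)}}$ vanishes at the other $2L-1$ maximizing points and $\Phi_{f_{(L)}}e^{L\tau\chi}=1$ at $p_{(L)}$. By Cramer's rule and maximality, $[f_{(L)}]_\tau=1$.

It follows that $[f_{(L)}]_0\leq e^{CL}$. Lemma~\ref{L:norm} at time $s$ and Bernstein's lemma give $|f_{(L)}(\lambda)|\leq[C(1+|\lambda|)]^L$ on $\mathbb C$. Apply (P1) to $u_L=L^{-1}\ln|\Phi_{f_{(L)}}|$. The factor $U(s,\lambda)e(p)$ is locally bounded independently of $L$, so the limit satisfies $u\leq\ln^+|\lambda|+C$. By (P1) and (P2), $u+\tau\chi\leq0$ on $K$, with equality at $p$. In particular $u\in\mathcal U_\tau$.

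The prescribed zeros show that the Riesz measure of $u$ is at least $\nu$. On the other hand, the sum of $u$ over the two sheets is subharmonic on $\mathbb C$ and at most $2\ln^+|\lambda|+C$. By Jensen's formula its Riesz mass is at most 2. Hence the Riesz measure of $u$ is exactly $\nu$. Writing $\rho$ for the projection of $\nu$ to $I$, Liouville's theorem gives, at every point $r\in\mathcal R$,
\begin{equation}\label{E:sum}
u(r)+u(r^*)=\int\ln|\lambda-\lambda'|\,d\rho(\lambda')+{\rm const}\,.
\end{equation}
Together with the upper bound, this shows that $u=\ln|\lambda|+O(1)$ at infinity on both sheets.

Starting from another point of $\supp\nu$ gives a function $u'$ with the same Riesz measure. Then $u-u'$ is harmonic and bounded, hence constant. The constant is zero, because both $u+\tau\chi$ and $u'+\tau\chi$ have maximum zero on $K$. So $u+\tau\chi=0$ on all of $\supp\nu$, and $u$ is continuous by (P3).

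Finally let $u''\in\mathcal U_\tau$. The function $\max(u''-u,0)$ is upper semicontinuous and bounded. It is subharmonic off $\supp\nu$ and zero on $\supp\nu$, so it is subharmonic on $\mathcal R$. It is therefore constant, and equal to zero. Thus $u$ is the largest member of $\mathcal U_\tau$. This determines $\nu$ independently of the subsequence.
\end{proof}

The function $L^{-2}\ln V_L(\tau)$ is a maximum of affine functions of $\tau$. It is convex, with derivative $\int\chi\,d\nu_L$ almost everywhere, and this derivative is uniformly bounded. Lemma~\ref{L:eq}, Eq.~\eqref{E:DV} and dominated convergence give
\begin{equation}\label{E:int}
\frac{D_L(t)}{L^2}\longrightarrow\int_0^\tau\!d\tau'\int\chi\,d\nu_{\tau'}\,.
\end{equation}

\subsection{Identification of the energy functional}

Write $u=u_\tau$ and $\nu=\nu_\tau$. Let $\rho$ be the projection of $\nu$, and let $\sigma$ be the difference of the projections of its parts on the sheets $p_+$ and $p_-$ over $I\setminus\Sigma$. Then $|\sigma|\leq\rho$.

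By uniqueness $u(\bar p)=u(p)$, so $u(p)=u(p^*)$ over $\Sigma$. The function $u(p_+)-u(p_-)$ is therefore bounded, tends to zero on $\Sigma$, and has Laplacian $2\pi\sigma$ off $\Sigma$.

By \eqref{E:sum} the logarithmic potential of $\rho$ is continuous, so the logarithmic singularity is uniformly $\rho$-integrable. Comparison with the Green function of the complement of a single band gives $0\leq G\leq C+\ln^+(1/|\lambda-\lambda'|)$ for $\lambda'\in I$. Hence $G\sigma$ is bounded and continuous, and it vanishes on $\Sigma$. By (P4), $u(p_+)-u(p_-)=-G\sigma$. Combining this with \eqref{E:sum},
\begin{equation}\label{E:EL}
(u+\tau\chi)(p_\pm)=\tfrac12\!\int\!\ln|\lambda-\lambda'|\,d\rho(\lambda')+{\rm const}\pm\bigl(\tau\mu-\tfrac12G\sigma\bigr)\,.
\end{equation}
Over $\Sigma$ the same formula holds with the last term equal to zero.

Let $(\rho',\sigma')$ be any admissible pair in \eqref{E:Fs}. Lift it to a positive measure $\nu'$ on $K$ by placing $(\rho'\pm\sigma')/2$ on the two sheets, with equal halves over $\Sigma$. The logarithmic potential of $dk/\pi$ is constant on $I$. Expanding $\Psi_\tau$ about $(\rho,\sigma)$ and using \eqref{E:EL}, we obtain
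\begin{equation}
\Psi_\tau[\rho',\sigma']-\Psi_\tau[\rho,\sigma]=\int(u+\tau\chi)\,d(\nu'-\nu)-\tfrac14\mathcal G[\sigma'-\sigma]-\tfrac14\mathcal E[\rho'-\rho]\,.
\end{equation}
The first term is nonpositive by Lemma~\ref{L:eq}. The others are nonpositive, and both vanish only if the pairs coincide. So $(\rho,\sigma)$ is the unique maximizer.

The function $\mathcal F$ is convex, $\mathcal F(0)=0$, and $\int\mu\,d\sigma=\int\chi\,d\nu_\tau$ is a subgradient at $\tau$. The right side of \eqref{E:int} thus equals $\mathcal F(\tau)$. This proves \eqref{E:goal} and Theorem~\ref{T:main}. \qed

\section{Nonequilibrium evolution of the entropy}\label{S:evol}

We now restore $a$ and evaluate \eqref{E:F}.

\subsection{A velocity for unstable modes}

Let $J$ be a compact interval or a half-line $[\Lambda,\infty)$. Let $b_J$ be the bounded continuous function which equals $\mu$ on $\Sigma\cup J$ and is harmonic elsewhere. By (P4), $0\leq b_J\leq\mu$. The function
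\begin{equation}
M_J=\mu-b_J
\end{equation}
is nonnegative, harmonic off $\Sigma\cup J$ and zero on that set, so it is subharmonic. It is the Martin function of the stability set after the resonance gaps inside $J$ have been filled.

Let $\sigma_J$ be the part of its Riesz measure on $J\setminus\Sigma$. Off $\Sigma$ we have $\nabla^2b_J=-2\pi\sigma_J$. The Riesz decomposition and (P4) then give $b_J=G\sigma_J$, so that
\begin{equation}\label{E:c}
G\sigma_J=\mu\ \text{ on }J\,,\qquad c[J]\equiv\int\mu\,d\sigma_J=\mathcal G[\sigma_J]\,.
\end{equation}
For $J=I$ we define the velocity $v$ of the unstable modes by
\begin{equation}\label{E:v}
d\sigma_I=v\,\frac{dk}\pi\,,\qquad v=\frac{d\lambda}{dk}\,\partial_yM_I(\lambda+iy)\Big|_{y=0^+}\,.
\end{equation}
For $J=[q,\infty)$ the same definition with $\lambda=q+k^2$ gives the continuum velocity $v_0$.

Both velocities obey a causal bound. By (F2) and (P4), $M_{[\Lambda,\infty)}\leq|\im\sqrt{\lambda-\Lambda}|$. Comparing normal derivatives gives $v_0\leq1$.

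On the lattice, consider the ellipse $a|\im k|=\epsilon$ around $I$. There
$M_I\leq\mu\leq|\im\sqrt{\lambda-q}|+C\leq(2/a)\sinh(\epsilon/2)+C$,
uniformly in $q\geq0$. By the maximum principle, inside the ellipse $M_I$ is at most this constant times $a|\im k|/\epsilon$. Hence $v\leq[2\sinh(\epsilon/2)+Ca]/\epsilon$. Taking $\epsilon=a^{1/3}$,
\begin{equation}\label{E:causal}
v\leq1+O(a^{2/3})\,,\qquad\text{uniformly in }\bm k\,.
\end{equation}

\subsection{The quadratic law}

\begin{theorem}\label{T:quad}
For every $q$ we have $F_q(t,\ell)\leq2t^2c[I]$. Equality holds if and only if $2vt\leq\ell$ for all unstable modes with that $q$. Hence, if $v_{\max}$ is the supremum of $v$ over all unstable modes, then in the sense of \eqref{E:main}
\begin{equation}\label{E:quad}
\frac{\mathcal S_A(t)}{\mathcal A}=2t^2\!\int\!\frac{d^dk}{(2\pi)^d}\,\mu_{\bm k}\,v_{\bm k}+o(\ell^2)\,,\qquad t\leq\frac\ell{2v_{\max}}\,.
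\end{equation}
If the continuum value of $h_{\rm KS}$ is finite, the integral converges as $a\to0$ to
\begin{equation}\label{E:cont}
\int_{\mathbb R^d}\!\frac{d^dk}{(2\pi)^d}\,\mu(\bm k^2)\,v_0(\bm k)\leq h_{\rm KS}\,.
\end{equation}
\end{theorem}

\begin{proof}
Using \eqref{E:c} to complete the square in \eqref{E:F},
\begin{equation}
F_q=2t^2c[I]-\tfrac12\min_{\rho,\sigma}\bigl\{\mathcal G[\sigma-2t\sigma_I]+\mathcal E[\rho-\rho_0]\bigr\}\,.
\end{equation}
The minimum is attained. It is zero exactly when the pair $(\rho_0,2t\sigma_I)$ is admissible, that is, when $2vt\leq\ell$. This gives \eqref{E:quad}.

For the continuum limit let $J\subset J'$. By (P4), $M_{J'}\leq M_J$. Both vanish on $J$, so $\sigma_{J'}\leq\sigma_J$ there. The symmetry of $G$ gives $c[J]=\int b_{J'}\,d\sigma_J=\int b_J\,d\sigma_{J'}$. Hence
\begin{equation}\label{E:mono}
\int_J\mu\,d\sigma_{J'}\leq c[J]\leq c[J']\,.
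\end{equation}
In particular $c_0(q)\equiv c[[q,\infty)]$ is nonincreasing in $q$.

In the Brillouin zone the lattice value of $q$ lies between $4\bm k_\perp^2/\pi^2$ and $\bm k_\perp^2$, and it tends to $\bm k_\perp^2$ as $a\to0$. So $I$ eventually contains $[\bm k_\perp^2,B]$ for every $B$. By \eqref{E:mono}, $c[I]\to c_0(\bm k_\perp^2)$ at every continuity point of $c_0$, hence for almost every $\bm k_\perp$. For $d=1$, where $q=0$ exactly, no continuity is needed. Also $c[I]\leq c_0(4\bm k_\perp^2/\pi^2)$, which is integrable because $v_0\leq1$ and $h_{\rm KS}<\infty$. Dominated convergence gives \eqref{E:cont}.
\end{proof}

\subsection{Closed forms}

The continuum velocity involves only finitely many band edges. Write
\begin{equation}
\Sigma\cup[q,\infty)=[E_0,\infty)\setminus\bigcup_{i=1}^g(\alpha_i,\beta_i)\,.
\end{equation}
Let $Y=(\lambda-E_0)\prod_i(\lambda-\alpha_i)(\lambda-\beta_i)$ and $P=\prod_i(\lambda-\gamma_i)$. The points $\gamma_i\in(\alpha_i,\beta_i)$ are fixed by requiring that $P/\sqrt{|Y|}$ integrate to zero over each of these gaps. The function $|\im\int_{E_0}^\lambda P\,d\lambda/2\sqrt Y|$ vanishes on $\Sigma\cup[q,\infty)$, is harmonic elsewhere, and equals $|\im\sqrt\lambda|+O(1)$. By (P4) it is $M_{[q,\infty)}$. Therefore
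\begin{equation}\label{E:v0}
v_0=\frac{k\,|P(\lambda)|}{\sqrt{Y(\lambda)}}\,,\qquad\lambda=q+k^2\,.
\end{equation}

When $g=0$, this is $v_0=k/\sqrt{k^2+q-E_0}$, the normal group velocity of a relativistic particle of squared mass $-E_0$. In this case the integral over $k$ can be done. Poisson's formula in the slit plane reads
\begin{equation}
\mu(E_0-y^2)-y=\frac2\pi\int_0^\infty\frac{y\,\mu(E_0+x^2)}{x^2+y^2}\,dx\,,\qquad y>0\,.
\end{equation}
Multiplying by $y$, letting $y\to\infty$ and using (F2), we obtain a sum rule of the Marchenko-Ostrovskii type \cite{MO},
\begin{equation}\label{E:rule}
c_0(q)=-\tfrac14\bigl(\overline{m^2}+E_0\bigr)\,.
\end{equation}

{\it Tachyonic preheating.} For $m^2=-m_0^2$ we have $\Sigma=[m_0^2,\infty)$. Then $E_0=q$ for $q<m_0^2$, so that $v_0=1$ and $c_0=(m_0^2-q)/4$. On a lattice with $am_0<2$ the set $\Sigma\cup I$ is the same half-line. So $c[I]=c_0(q)$ and $v=\cos(ka/2)$, and the quadratic law holds exactly up to $t=\ell/2$. With the coefficient taken in the continuum limit,
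\begin{equation}\label{E:tach}
\mathcal S_A\simeq\frac{m_0^2t^2}2\quad(d=1)\,,\qquad\frac{\mathcal S_A}{2\mathcal A}\simeq\frac{m_0^4\,t^2}{32\pi}\quad(d=3)\,.
\end{equation}
The bound in \eqref{E:cont} is saturated.

{\it Cosmological perturbations.} Let $m^2=-z''/z$ with $z$ positive and periodic, $t$ being conformal time. Then $z$ is a positive periodic solution of \eqref{E:hill} at $\lambda=0$, so $\min\Sigma=0$. For $q=0$ we have $g=0$ and $E_0=0$. Integration by parts in \eqref{E:rule} shows that the sector $\bm k_\perp=0$ has, as $a\to0$,
\begin{equation}
F_0(t,\ell)\longrightarrow\tfrac12\,\overline{(z'/z)^2}\;t^2\,,\qquad t<\ell/2\,.
\end{equation}
This includes the contributions of all the resonance bands.

\subsection{Late times}

\begin{theorem}\label{T:late}
Fix $q$. At fixed $a$,
\begin{equation}\label{E:lin}
\lim_{t/\ell\to\infty}\frac{F_q(t,\ell)}{t\,\ell}=\frac2a\max_I\mu\,.
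\end{equation}
Let $F_q^\pm$ be the upper and lower limits of $F_q$ as $a\to0$, and let $\mu_*=\max_{\lambda\geq q}\mu$. Then
\begin{equation}\label{E:log}
\lim_{t/\ell\to\infty}\frac{\ln(t/\ell)}{t^2}\,F_q^\pm(t,\ell)=\mu_*^2\,.
\end{equation}
\end{theorem}

Equation \eqref{E:lin} agrees with the linear law of \cite{BHY,DH,MRS}, since the block has $\ell/a$ oscillators. Equation \eqref{E:log} shows that the continuum theory has no late-time linear regime.

\begin{proof}
By homogeneity set $\ell=1$. We may assume the maxima of $\mu$ are positive, since otherwise $F_q=0$. The upper bound in \eqref{E:lin} follows by dropping both energies in \eqref{E:F}. For the lower bound take $\sigma=\rho$, with a fixed bounded density near a maximum of $\mu$.

{\it Lower bound in \eqref{E:log}.} Let $\eta$ be a probability measure with bounded density, compactly supported in $(q,\infty)\setminus\Sigma$, on whose support $\mu\geq\mu_*-\epsilon$. Let $n\eta_n$ be the restriction of $\rho_0$ to $k\leq\pi n$, which has mass $n$. For small $a$ the pair
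\begin{equation}
\sigma=n\eta\,,\qquad\rho=\rho_0+n(\eta-\eta_n)
\end{equation}
is admissible. As $a\to0$, $\eta_n$ becomes the distribution of $q+k^2$ with $k$ uniform on $[0,\pi n]$, and the energies converge. In the limit, the energy of $\eta_n$ and its mutual energy with $\eta$ are both $-2\ln n+O(1)$. So $\mathcal E[\eta-\eta_n]=2\ln n+O(1)$, and
\begin{equation}
F_q^-\geq2tn(\mu_*-\epsilon)-n^2(\ln n+C_\epsilon)\,.
\end{equation}
Choose $n=\mu_*t/\ln t$, let $t\to\infty$, and then let $\epsilon\to0$.

{\it Upper bound in \eqref{E:log}.} Put $x=\lambda-q$ and $R=t^2/\ln^4t$. For a large constant $R_0$ define
\begin{equation}
\psi(\lambda)=\mu_*\min\Bigl\{1,\frac{\ln^+(R/|x|)}{\ln(R/R_0)}\Bigr\}\,.
\end{equation}
This is the logarithmic potential of equal and opposite uniform charges on the circles $|x|=R_0$ and $|x|=R$. Their energy is $\mu_*^2/\ln(R/R_0)$.

For large $t$ we have $\psi\geq\mu$ on $0\leq x\leq R/e$. Indeed $\psi=\mu_*$ up to $R_0$, $\psi\geq\mu_*/2$ up to $\sqrt{RR_0}$, and $\psi\geq\mu_*/\ln R$ up to $R/e$, while $\mu=O(x^{-1/2})$ by (F3). With $J=[\Lambda,\infty)$ and $\Lambda=q+R/e$, it follows that $0\leq\mu-b_J\leq\psi$ on $I$. For every admissible pair, therefore,
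\begin{equation}
\int\mu\,d\sigma\leq\int b_J\,d\sigma+\int\psi\,d(\rho-\rho_0)+\int\psi\,d\rho_0\,.
\end{equation}
Apply the Cauchy-Schwarz inequality for $\mathcal G$ to the first term, and that for $\mathcal E$ to the second. Maximizing over the two energies in \eqref{E:F} gives, for all $a$,
\begin{equation}
F_q\leq2t^2c[J]+\frac{2\mu_*^2t^2}{\ln(R/R_0)}+2t\!\int\!\psi\,d\rho_0\,.
\end{equation}
The last term is $O(t\sqrt R)=O(t^2/\ln^2t)$. For the first, $v_0\leq1$ and (F3) give
\begin{equation}
c[J]\leq\int_\Lambda^\infty\!\frac{\mu\,d\lambda}{2\pi\sqrt{\lambda-\Lambda}}\leq\frac C{j_0}+\sum_{j\geq j_0+2}\frac C{j\sqrt{j^2-j_0^2}}=O(\Lambda^{-1/2})\,,
\end{equation}
where $j_0=T\sqrt\Lambda/\pi$. So the first term is $O(t\ln^2t)$. The middle term is $[1+o(1)]\mu_*^2t^2/\ln t$, as required.
\end{proof}

\section{Summary and Discussions}

\subsection{Objective: Entropy of a squeezed field in a region of space}

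We set out to compute the entropy of a continually squeezed field without defining particles or discarding their partners. The answer is \eqref{E:F}. The pair entropy of \cite{HH} appears there as the weight $2\mu t$. One may read $\sigma$ as the density of modes whose partners are effectively lost to the exterior. The maximization determines this density from the dynamics.

The two entropies differ at leading order. Before the crossing time, Eqs.~\eqref{E:KS} and \eqref{E:quad} give $\mathcal S_A/\mathcal S_{\rm pair}\simeq2\bar vt/\ell$, where $\bar v$ is the average of $v$ weighted by $\mu$. For the tachyonic field in the continuum limit they become equal at $t=\ell/2$. By \eqref{E:log} the local entropy of each unstable transverse sector eventually exceeds its share of \eqref{E:KS} by an unbounded factor.

\subsection{Methodology: Potential theory on the Floquet surface}

The mode functions enter the final formula only through the stability set $\Sigma$, which also determines $\mu$. The initial state and the phase of the drive affect only lower orders. No narrow-resonance, adiabatic or random-phase approximation is made. When $g=0$ in \eqref{E:v0}, the quadratic law is what one would guess from pairs emitted steadily, with entropy rate $2\mu$, and moving at a relativistic group velocity. Equation \eqref{E:v0} supplies the velocity in the remaining cases, such as the tachyonic band or a broad resonance with gaps below $q$.

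\subsection{Issues: Entanglement, cutoff and backreaction}

For a pure initial state, $\mathcal S_A$ is the entanglement between the slab and its exterior. By Lemma~\ref{L:det} its leading term also equals the Shannon entropy of a classical Gaussian field with covariance $\bm W_A$. A classical stochastic description \cite{BMP} therefore reproduces the leading number, although, as stressed in \cite{HH}, it does not describe the entanglement.

The results have the following limits. We take $\ell,t\to\infty$ at fixed lattice spacing and remove the cutoff afterwards in the leading coefficient; we have not shown that these limits commute. We give no rate for the remainder in \eqref{E:main}. Equation \eqref{E:log} is proved for each transverse momentum, and hence for the total entropy when $d=1$. Curved boundaries and nonperiodic masses, including that of the de Sitter stage, are not covered. Finally, as in \cite{HH,BHY}, the field is linear, so in a preheating model the formulas apply only before backreaction ends the resonance.

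\end{document}
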